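\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\realR}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Fluctuation exponents of the current and of a particle's position in the critical totally asymmetric zero range process with site dependent jumping rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the totally asymmetric zero range process whose jumping rates may depend on the site and behave like $1+b/k$ when the site holds $k$ particles. For $b>2$ this is the standard model of condensation. We determine its dynamic exponent in the critical stationary state for every $1<b\le4$. If $3<b\le 4$, the current across a characteristic of length $N$, and the position of the particle that meets the characteristic at its end, fluctuate on the scale $N^{1/(b-1)+o(1)}$, and the dynamic exponent is $(b-1)/2$. If $1<b\le3$, the mass in $N$ sites relaxes on the time scale $N^{2/(b-1)+o(1)}$. Thus Kardar--Parisi--Zhang scaling breaks down at the condensation threshold when $b<4$. It is replaced by a continuous family of exponents, which reaches the Kardar--Parisi--Zhang values at $b=4$. The process is not attractive, and no exact formula for its dynamics is used. The proof treats the site as the time variable and rests on a multiscale Poincar\'e inequality for a single queue.
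\end{abstract}

\section{Introduction}

In a Totally Asymmetric Zero Range Process (TAZRP), a site $x$ that holds $k$ particles sends one of them to $x+1$ at rate $g_x(k)$ \cite{Spitzer}. The choice $g_x(k)=a_x(1-q^k)$ gives the exactly solvable $q$-TAZRP. Its bulk fluctuations at time $t$ have the order $t^{1/3}$ of the Kardar--Parisi--Zhang (KPZ) class \cite{Barraquand,FV}. Bal\'azs, Komj\'athy and Sepp\"al\"ainen \cite{BKS} proved the KPZ exponents $1/3$ and $2/3$ for a class of increasing concave rates, using monotone couplings. Lee and Wang \cite{LW} studied tagged particles in the $q$-TAZRP with site dependent rates. They showed that, under the step initial condition, the leading particles follow a different law, found earlier by Tracy and Widom for the exclusion process \cite{TW}, and they suggested that it belongs to another universality class. This leads to the question of which large scale behaviours other than KPZ a TAZRP can have.

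A natural place to look is the phase transition of the model. If $g_x(k)=1+b/k$ with $b>2$, there is a critical density above which the excess mass condenses on one site \cite{Evans,GSS}. The stationary measures are well understood, also near the threshold \cite{AGL}, and so are the formation and the motion of the condensate on a fixed finite set of sites \cite{BCL,Landim}. The dynamics of the infinite system at the critical density is much less clear. It has been studied by scaling arguments and simulations \cite{Godreche,GBM,PJ}, and Priyanka and Jain \cite{PJ} reported the KPZ dynamic exponent $z=3/2$ at the critical point. We know of no earlier rigorous determination of this exponent. The rates are not increasing, so the couplings of \cite{BKS} are not available, and neither are the formulas of \cite{LW}.

We show that the dynamic exponent in the critical state is
\begin{equation}\label{eq:z}
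 z=\frac{2}{b-1}\quad\text{for } 1<b\le3,\qquad z=\frac{b-1}{2}\quad\text{for } 3<b\le4 .
\end{equation}
The second case is Theorem \ref{thm:height}, with Corollary \ref{cor:particle} for a tagged particle, and the first is Theorem \ref{thm:mass}. Both follow from one estimate, Theorem \ref{thm:main}. The exponents do not depend on the rates at small occupation numbers, and these rates may vary from site to site in an arbitrary bounded way.

\subsection{Definition of the model}

Fix $1<b\le4$ and $c_0\in(0,1)$, and write throughout
\[ \alpha=b-1\in(0,3]. \]
For $x\ge1$ we assume that $g_x(0)=0$ and
\begin{equation}\label{eq:rates}
 c_0\le g_x(k)\le c_0^{-1},\qquad \Bigl|g_x(k)-1-\frac bk\Bigr|\le c_0^{-1}k^{-1-c_0}\qquad(k\ge1).
\end{equation}
As in the step initial condition of \cite{LW}, site $0$ holds infinitely many particles. It sends them to site $1$ at the limiting rate $1$. Let $\eta_x(t)$ be the number of particles at site $x\geq1$ at time $t$. The product of the probability measures
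\begin{equation}\label{eq:mu}
 \mu_x(k)=\frac{\mu_x(0)}{g_x(1)\cdots g_x(k)}\asymp(1+k)^{-b}
\end{equation}
is stationary. It is the long time limit of the process with step initial condition. It is also the \emph{critical} state, since the weights $\lambda^k\mu_x(k)$, which correspond to a current $\lambda$, are not summable for any $\lambda>1$. We always consider the stationary process, for $t\in\realR$. We denote by $\rho_x$ the mean of $\mu_x$, which is finite if $b>2$, and by $\chi_x$ its variance, which is finite if $b>3$.

Particles leave each site in the order of their arrival. Those that enter site $1$ after time $0$ are labelled $1,2,\dots$, and those already in the system at time $0$ are labelled $0,-1,\dots$, starting from the last in line. The position of particle $m$ is $x_m(t)$.

\subsection{Relationship with queues in tandem, and the height function}

Let $D_x$ be the point process of the times at which a particle leaves site $x$. Site $x$ is a queue with input $D_{x-1}$ and output $D_x$. We use the following forms of Burke's theorem \cite[Chapter 2]{Kelly}.
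\begin{enumerate}[label=(B\arabic*)]
\item Each $D_x$ is a Poisson process of rate $1$. The process $\eta_x$ is a stationary birth and death chain with birth rate $1$ and death rate $g_x$. It is reversible, and time reversal exchanges $D_{x-1}$ and $D_x$.
\item For a bounded time interval $\Lambda$, the restrictions $D_0|_\Lambda,D_1|_\Lambda,\dots$ form a Markov chain in $x$. Indeed, the queue lengths at the left end of $\Lambda$ are independent of each other and of $D_0|_\Lambda$.
\end{enumerate}
The mass in the first $N$ sites and the height function are
\begin{equation}
 M_N(t)=\sum_{x=1}^N\eta_x(t),\qquad h(N,t)=D_N(0,t]-M_N(0)\quad(t\ge0).
\end{equation}
Thus $h(N,t)$ is the net current across the line from $(0,0)$ to $(N,t)$, and
\begin{equation}\label{eq:tag}
 x_m(t)>N\iff h(N,t)\ge m,\qquad h(x,t)-h(x-1,t)=-\eta_x(t).
\end{equation}
When $b>3$, the derivative of the mean occupation of site $x$ with respect to the current, at $\lambda=1$, is $\chi_x$. This is the time a characteristic needs to cross the site. We set
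\begin{equation}
 s_N=\sum_{x=1}^N\chi_x\quad\text{if } b>3,\qquad s_N=0\quad\text{if } b\le3 .
\end{equation}

\subsection{Main results}

In the following statements the constant $C$ depends only on $b$, $c_0$, $\varepsilon$ and the test function, if there is one.

\begin{theorem}\label{thm:height}
Let $3<b\le4$ and $\varepsilon>0$. For all $N\ge1$,
\begin{equation}\label{eq:height}
 C^{-1}N^{\frac1{b-1}-\varepsilon}\le\inf_{a\in\realR}\E|h(N,s_N)-a|\le\bigl(\Var h(N,s_N)\bigr)^{1/2}\le CN^{\frac1{b-1}+\varepsilon}.
\end{equation}
If $t_N\ge0$ and $|t_N-s_N|\ge N^{\frac2{b-1}+\varepsilon}$, then $(h(N,t_N)-\E h(N,t_N))/|t_N-s_N|^{1/2}$ converges in law to a standard Gaussian variable.
\end{theorem}

Since $s_N\asymp N$, the exponents $1/3$ and $2/3$ are replaced by $1/(b-1)$ and $1/z=2/(b-1)$. For $3<b<4$ the failure of KPZ scaling is not visible in the scaling of the height at a fixed time, which is that of a Brownian motion. At $b=4$ we obtain the KPZ exponents.

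\begin{corollary}\label{cor:particle}
Let $3<b\le4$, $\varepsilon>0$ and $m=\lfloor\sum_{x\le N}(\chi_x-\rho_x)\rfloor$. Then $|x_m(s_N)-N|\le N^{\frac1{b-1}+\varepsilon}$ with probability tending to $1$. For large $N$, $|x_m(s_N)-N|\ge N^{\frac1{b-1}-\varepsilon}$ with probability at least $N^{-\varepsilon}$.
\end{corollary}

\begin{theorem}\label{thm:mass}
Let $1<b\le3$ and $\varepsilon>0$. For all $N\ge1$ and $t\ge1$,
\begin{equation}
 C^{-1}(Nt)^{-\varepsilon}\le\frac{\E\bigl(M_N(t)-M_N(0)\bigr)^2}{\min\{t,\;Nt^{(3-b)/2}\}}\le C(Nt)^{\varepsilon}.
\end{equation}
\end{theorem}

The two terms of the minimum cross at $t=N^{2/(b-1)}$, which is the first case of \eqref{eq:z}.

To state the general result, fix a smooth compactly supported function $\varphi\neq0$. For a time scale $\Theta\ge1$, the normalized fluctuation of the flow out of site $x$ is
\begin{equation}\label{eq:X}
 X_x=\int\varphi_x(t)\,(dD_x(t)-dt),\qquad \varphi_x(t)=\Theta^{-1/2}\varphi\Bigl(\frac{t-s_x}{\Theta}\Bigr).
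\end{equation}
It has variance $\|\varphi\|_2^2$ and a bounded fourth moment.

\begin{theorem}\label{thm:main}
Let $1<b\le4$ and $\varepsilon>0$. For all $N\ge1$ and $\Theta\ge1$,
\begin{equation}\label{eq:main}
 C^{-1}(N\Theta)^{-\varepsilon}\le\frac{\E(X_N-X_0)^2}{\min\{1,\;N\Theta^{-\alpha/2}\}}\le C(N\Theta)^{\varepsilon}.
\end{equation}
If $\int\varphi=0$, then also
\begin{equation}\label{eq:decor}
 \sum_{x=1}^N\Cov(X_x,X_N)^2\le C(N\Theta)^\varepsilon\,\Theta^{\alpha/2}.
\end{equation}
\end{theorem}

So a fluctuation of the flow on the time scale $\Theta$ is transmitted almost unchanged through $\Theta^{\alpha/2-o(1)}$ sites, and it is lost, on average over the distance, after $\Theta^{\alpha/2+o(1)}$ sites.

The exponents have a simple explanation. A site holds a pile of $H$ particles with probability about $H^{-\alpha}$. The pile lives for a time $H^2$, during which the output of the site is nearly independent of its input. This suggests that height, space and time scale as $H:H^\alpha:H^2$. The difficulty is to control the combined nonlinear effect of all smaller piles, which is of the same order as the effect of one large pile. We do this with a Poincar\'e inequality for the Markov chain (B2).

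Viewing a tandem as an iteration on point processes is classical, see \cite{MP}. Bounding an additive functional by the dissipation of a Markov chain goes back to Kipnis and Varadhan \cite{KV}, and our scale by scale use of this bound follows the idea of the second order Boltzmann--Gibbs principle of Gon\c{c}alves and Jara \cite{GJ}. The new ingredients are Propositions \ref{prop:two} and \ref{prop:poincare}.

\begin{remark}
We determine exponents only. We do not remove the factors $N^{\pm\varepsilon}$ or construct a scaling limit. We also do not treat $b>4$, where we expect KPZ behaviour.
\end{remark}

\subsection*{Organization of the paper}

Section \ref{sec:single} collects estimates for one queue. Section \ref{sec:poincare} proves the Poincar\'e inequality. In Section \ref{sec:asymp} we prove Theorem \ref{thm:main} and deduce the other results.

\section{Dynamics at a single site}\label{sec:single}

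In this section and the next we fix a site and drop its index. We write $A$ for the input, $D$ for the output and $P_t$ for the semigroup of $\eta$. The queue is driven by $A$ and by service clocks independent of $A$. The law of the queue started from $k$ is $\Prob_k$. All estimates are uniform over rates satisfying \eqref{eq:rates}.

We use a large parameter $n$, and all deterministic lengths are at most a fixed power of $n$. We write $a\prec a'$ if $a\le C_\varepsilon n^\varepsilon a'$ for every $\varepsilon>0$. A quantity is \emph{negligible} if it is $O(n^{-Q})$ for every $Q$, and an event is negligible if its probability is. The $L^2$ norm is $\|\cdot\|$.

Both $A$ and $D$ are Poisson processes. Hence, outside a negligible event,
\begin{equation}\label{eq:incr}
 |\eta(t)-\eta(s)|\le2\bigl(1+|t-s|^{1/2}\bigr)\log^2n
\end{equation}
for all $s,t$ in a given interval. The same holds for a queue started empty, since it is the stationary queue conditioned on an event of probability $\mu(0)\ge c$.

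\subsection{Return times and linear response}

A \emph{system} consists of one or two queues with the same input and independent clocks. Each queue is switched on at a deterministic time and is held empty before that time. One of these times may be $-\infty$, and that queue is then stationary. The system is empty when all its queues are. The next estimate is of a standard type \cite{AIM}.

\begin{proposition}\label{prop:return}
Let $2<\beta<b+1$. If a system contains $k$ particles at a given time, the time $\tau$ until it is empty satisfies $\E\tau^{\beta/2}\le C_\beta(1+k)^\beta$.
\end{proposition}

\begin{proof}
The generator of one queue maps $(1+k)^\beta$ to $\beta(\beta-1-b+o(1))k^{\beta-2}$. Therefore $W=\sum_i(1+\eta_i)^\beta$, summed over the queues, has drift at most $-cW^{1-2/\beta}$ outside a finite set $F$. The function $(w^{2/\beta}+c't)^{\beta/2}$ is concave in $w$. For small $c'$ it follows that $(W^{2/\beta}+c't)^{\beta/2}$ is a supermartingale until $F$ is reached. This gives the bound for the hitting time of $F$. From $F$, the system becomes empty within one unit of time with probability at least $c$, and its size after that unit has bounded moments. Minkowski's inequality, applied to the successive attempts, completes the proof.
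\end{proof}

Reversibility gives $P_t(0,0)\ge\mu(0)$. Hence there is $c_1>0$ such that, for all large $t$,
\begin{equation}\label{eq:empty}
 \Prob_k(\eta(t)=0)\ge\mu(0)/2\qquad\text{for } k\le2c_1\sqrt t .
\end{equation}
Since $\mu(0)P_t(0,k)=\mu(k)P_t(k,0)$, we also obtain
\begin{equation}\label{eq:nucl}
 \Prob_0\bigl(\eta(t)\ge c_1\sqrt t\bigr)\asymp t^{-\alpha/2}.
\end{equation}
We may couple two queues so that they coincide from the first time both are empty. If both initial sizes have law $\mu$, Proposition \ref{prop:return} and \eqref{eq:mu} give
\begin{equation}\label{eq:coal}
 \Prob(\tau>t)\le Ct^{-\alpha/2}.
\end{equation}

\begin{proposition}\label{prop:linear}
There is a probability density $a$ on $(0,\infty)$ such that, for bounded compactly supported $f_1,f_2$,
\begin{equation}\label{eq:cov}
 \Cov\Bigl(\int f_1\,dD,\int f_2\,dA\Bigr)=\iint f_1(s+u)f_2(s)a(u)\,du\,ds .
\end{equation}
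Moreover $\int_t^\infty a\le Ct^{-\alpha/2}\log(2+t)$ for $t\ge1$. If $b>3$, the mean of $a$ is $\chi$.
\end{proposition}

\begin{proof}
An extra arrival at time $s$ changes the law of $\eta(s)$ from $\mu(k)$ to $\mu(k-1)=g(k)\mu(k)$. By the Mecke formula \cite[Chapter 4]{LP}, \eqref{eq:cov} holds with $a(u)=\langle g-1,P_u(g-1)\rangle_\mu$. This is nonnegative by reversibility. Consequently
\[ V(t):=\tfrac12\E(\eta(t)-\eta(0))^2=t-\int_0^t(t-u)a(u)\,du \]
is concave and nonnegative, and $V'(t)=1-\int_0^ta$ is nonnegative and decreasing. Write $k=f(k)+\tilde f(k)$ with $f(k)=\min(k,\sqrt t)$.

If $\alpha\le2$, we bound the contribution of $f$ by its variance and that of $\tilde f$ by $t$ times its Dirichlet form. This gives $V(t)\le Ct^{1-\alpha/2}\log(2+t)$, and $V'(t)\le V(t)/t$. If $\alpha>2$, then by \eqref{eq:coal}
\[ \chi-V(t)=\Var_\mu\bigl(P_{t/2}(f+\tilde f)\bigr)\le2t\,\Prob(\tau>t/2)+2\Var_\mu\tilde f\le Ct^{1-\alpha/2}. \]
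So $\int_0^\infty V'=\chi$ and $V'(2t)\le(\chi-V(t))/t$. In both cases $V'(\infty)=0$, so that $V'(t)=\int_t^\infty a$, and the claims follow.
\end{proof}

\subsection{Long busy periods and coarse information on the input}

A \emph{scale} is a number $\ell\in\{1,2,4,\dots\}$. Fix an arbitrary origin $t_*$. The \emph{windows} of scale $\ell$ are the intervals $t_*+(j\ell^2,(j+1)\ell^2]$, $j\in\mathbb Z$. Let $\G_\ell$ be the $\sigma$-field generated by the numbers of points of $A$ in these windows, and let $\Pi_\ell=\E[\,\cdot\mid\G_\ell]$. The $\sigma$-fields decrease as $\ell$ increases, and no constant below depends on $t_*$.

\begin{proposition}\label{prop:two}
For a system and $\theta\ge1$, let $B(t,\theta)$ be the event that the system is at no time empty during $[t-\theta,t]$. Then
\begin{equation}
 \|\Pi_\ell\ind_{B(t,\theta)}\|^2\prec\min(\ell,\sqrt\theta)^{-\alpha}\,\theta^{-\alpha/2}.
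\end{equation}
\end{proposition}

\begin{proof}
By Jensen's inequality we may assume $\ell^2\le\theta$. Fix a small $\varepsilon>0$ and let $\beta=\alpha+2-\varepsilon$. For an arrival $s$, let $\tau_s$ be the time the system would need to become empty again if it were empty just before $s$. It depends only on the input and the clocks from time $s$ on. By Proposition \ref{prop:return} and the Mecke formula, for a deterministic set $S$ and function $d$,
\begin{equation}\label{eq:mecke}
 \E\,\#\{\text{arrivals } s\in S:\tau_s>d(s)\}\le C\int_Sd(s)^{-\beta/2}\,ds .
\end{equation}
On $B(t,\theta)$, some arrival $s\le t-\theta$ has $\tau_s>t-s$. By \eqref{eq:mecke} we may discard the arrivals before $t-n^{C'}$, for a large $C'$. Let $N_I$ be the number of the remaining such arrivals in the window $I$, and let $m_I=\Pi_\ell N_I$. We have to bound $\E(\sum_Im_I)^2$, and we know that
\begin{equation}\label{eq:firstmoment}
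 \sum_I\E m_I\le C\theta^{1-\beta/2}.
\end{equation}
If $\ell\le n^\varepsilon$, the claim follows from $(\Pi_\ell\ind_B)^2\le\Pi_\ell\ind_B$ and \eqref{eq:firstmoment}. So let $\ell>n^\varepsilon$.

Suppose that $I$ precedes $I'$, with $j\ge1$ windows between them. Then $N_I$ is at most the number of arrivals $s\in I$ for which $s+\tau_s$ exceeds the left end of $I'$. This number depends only on what happens before $I'$, whereas $m_{I'}$ depends only on the counts in $I'$ and in later windows. Hence
\[ \E[m_Im_{I'}]\le C\ell^2(j\ell^2)^{-\beta/2}\,\E m_{I'} . \]
Since $\beta>2$, the sum over $j$ is at most $C\ell^{2-\beta}\E m_{I'}$.

It remains to treat equal and adjacent windows. Cut $I$ into $\lceil n^\varepsilon\rceil$ pieces of equal length $d$. The number of arrivals $s$ in one piece with $\tau_s>d$ depends on $A$ only in an interval of length $2d$, which meets at most two windows. Outside a negligible event, the count $y$ of each of these windows satisfies $|y-\ell^2|\le\ell\log n$. Given $y$, the number of points in a subinterval of length $d'\le2d$ of the window is binomial. The ratio of its mass at $i$ to the Poisson$(d')$ mass at $i$ is
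\[ \frac{\Prob(\mathrm{Poisson}(\ell^2-d')=y-i)}{\Prob(\mathrm{Poisson}(\ell^2)=y)} . \]
By Stirling's formula this is $1+o(1)$ when $|i-d'|\le\sqrt d\log n$, and the other values of $i$ have negligible conditional probability. So the conditioning changes the bound \eqref{eq:mecke} for each piece only by a bounded factor. As $d\le\theta$, we get $m_I\le C\ell^2d^{-\beta/2}$ outside a negligible event, while always $m_I\le A(I)$. Together with \eqref{eq:firstmoment}, this yields $\E(\sum_Im_I)^2\le Cn^{C\varepsilon}\ell^{2-\beta}\theta^{1-\beta/2}$. Since $\varepsilon$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Growth of a pile for a given input}

\begin{proposition}\label{prop:growth}
Let $\log^4n\le k_0\le\sqrt T$, $K=k_0^{-1}\sqrt T\log n$ and $\gamma\in(0,1)$. For large $n$ there is an event $G$, depending only on $A|_{(0,T]}$, with $\Prob(G^c)\le K^Cn^{-\gamma}$, on which
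\begin{equation}
 \Prob_k\bigl(\eta(T)\ge\sqrt T\bigm|A\bigr)\ge K^{-C}n^{-C\gamma}\qquad\text{for all } k\ge k_0 .
\end{equation}
Here $C$ depends only on $b$ and $c_0$.
\end{proposition}

\begin{proof}
Divide $(0,T]$ into consecutive stages of lengths $r_0^2,\dots,r_m^2$, where $r_j=2^jr_0$ and $r_0$ lies between $k_0/(3\log^2n)$ and $k_0/\log^2n$. Then $m\le C\log K$. Let $y_jr_j$ be the largest deviation of the number of arrivals from its mean over the initial segments of stage $j$, and put $y_{m+1}=0$. The variables $y_0,\dots,y_m$ are independent, and $\Prob(y_j>y)\le2e^{-y^2/4}$ for $y\le r_j$. By the exponential Markov inequality, the event
\[ G=\Bigl\{\max_jy_j\le\log n,\ \sum_jy_j^2\le8\gamma\log n\Bigr\} \]
has the required probability.

Fix $A\in G$. We keep $\eta\ge(y_j+4)r_j$ at the start of stage $j$. This holds for $j=0$. While $\eta\ge r_j$, the departures are dominated by a Poisson process $S$ of rate $1+C/r_j$ that is independent of $A$. Put $y=2(y_{j+1}+4)$ and consider the event
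\[ S(t)\le t+2r_j\quad\text{for all } t\le r_j^2,\qquad S(r_j^2)\le r_j^2-yr_j , \]
with time measured from the start of the stage. On this event $\eta\ge2r_j$ throughout the stage, and $\eta\ge(y_{j+1}+4)\,2r_j$ at its end. If the rate of $S$ is changed to $1-(y+2)/r_j$, the event has probability at least $3/4$ by Kolmogorov's inequality. The change has relative entropy at most $Cy^2$, so the original probability is at least $e^{-Cy^2}$. We multiply these bounds over the stages and note that $8r_m\ge\sqrt T$.
\end{proof}

\section{A Poincar\'e inequality for one site}\label{sec:poincare}

The following result says that a site destroys the information in the input below the scale $\ell$ at a rate of at least $\ell^{-\alpha}$, up to a factor $n^{\varepsilon}$.

\begin{proposition}\label{prop:poincare}
Fix $C_0\geq1$ and $Q>0$. Let $u\in L^4$ be a function of the restriction of $A$ to an interval $\Lambda$ of length at most $n^{C_0}$. Then, uniformly in $u$ and in the scale $\ell\le n^{C_0}$,
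\begin{equation}\label{eq:poincare}
 \|u-\Pi_\ell u\|^2\prec\ell^\alpha\mathcal D,\qquad\text{where}\quad\mathcal D=\E\Var(u\mid D)+n^{-Q}\|u\|_4^2 .
\end{equation}
The same holds with the roles of $A$ and $D$ exchanged.
\end{proposition}

The last sentence follows from the rest by time reversal. The idea of the proof is that, while a large pile is present, the arrivals can be rearranged without changing the output. However, the conditional probability of a pile given $A$ depends strongly on the fine structure of $A$ near the time when the pile is created. We control this dependence by the same inequality on smaller scales, so the proof is an induction on the scale.

We choose the parameters in the following order: a small $\gamma>0$, an integer $J$ with $J\gamma/4\ge Q+C_0$, a number $\delta>0$ small compared with $\gamma/J$, and a number $\varepsilon_0>0$ small compared with $\delta\gamma/C_0$. The parameter $n$ is large in terms of all of them. In expressions $n^{C\gamma}$ the constant $C$ depends only on $b$ and $c_0$. Let $R\in[n^\delta,2n^\delta)$ be a power of $2$, and put
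\[ \ell_k=R^k,\qquad\HH_1=\sigma(A),\qquad\HH_k=\G_{\ell_k}\quad(2\le k\le C_0/\delta+2). \]
Finally let $R_2=R^\alpha$ and $R_j=1$ for $j\ge3$.

\subsection{Weights supported on large piles}

\begin{proposition}\label{prop:weight}
Let $k\ge2$, and let $I$ be a window of scale $\ell=\ell_k$ with left end $t_I$. There is a nonnegative variable $\omega_I$, bounded by a power of $n$ and depending only on $A$ and $\eta$ before $t_I$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Outside a negligible event, $\omega_I>0$ implies $\eta(t_I)\ge R\ell/4$.
\item $\E[\omega_I^2\mid\HH_{k-1}]\le n^{C\gamma}\ell^\alpha$.
\item $\E[\omega_I\mid\HH_{k-1}]\ge1/4$ outside an event of probability $O(n^{-J\gamma/2})$.
\item $\E\bigl[\E[\omega_I\mid\HH_{j-1}]^2\bigm|\HH_{k-1}\bigr]\le n^{4\varepsilon_0}R_j(\ell_k/\ell_j)^\alpha$ for $2\le j\le k-1$.
\end{enumerate}
\end{proposition}

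\begin{proof}
We create a pile on the scale $\ell_{k-1}$ and then let it grow.

\emph{Creation.} Call a window $V=(V^-,V^+]$ of scale $\ell_{k-1}$ a \emph{cell}, and let $k_0=c_1\ell_{k-1}$. Let $E_V$ be the event that a queue started empty at $V^-$, with the same input and clocks as $\eta$, has size at least $k_0$ at $V^+$. By \eqref{eq:nucl}, $p:=\Prob(E_V)\asymp\ell_{k-1}^{-\alpha}$. Put $\pi_j=\Prob(E_V\mid\HH_j)$. By \eqref{eq:incr}, $E_V$ is contained in $B(V^+,\ell_{k-1}^2/\log^5n)$ up to a negligible event. So Proposition \ref{prop:two} gives
\begin{equation}\label{eq:pi}
 \E\pi_j^2\prec(\ell_{k-1}/\ell_j)^\alpha p^2\qquad(2\le j\le k-1).
\end{equation}
Call $V$ \emph{good} if $\pi_{k-1}\ge p/2$ and
\begin{equation}\label{eq:good}
 \E[\pi_j^2\mid\HH_{k-1}]\le n^{\varepsilon_0}(\ell_{k-1}/\ell_j)^\alpha p^2\qquad(2\le j\le k-1).
\end{equation}
This event belongs to $\HH_{k-1}$ and depends only on $A|_V$. Let $q$ be its probability. If $k\ge3$, then $q\ge n^{-\varepsilon_0/2}$ by \eqref{eq:pi} and the Paley--Zygmund and Markov inequalities, and we set $L=\lceil n^{\varepsilon_0}\rceil$. If $k=2$, then \eqref{eq:good} is void and $q\ge p/2\ge cR^{-3}$, and we set $L=R^4/2$. In both cases $qL$ is at least a positive power of $n$. Define
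\[ \nu_V=\ind\{\eta(V^+)\ge k_0\}\Bigl(1+p^{-1}\ind\{\eta(V^-)=0,\ V\text{ is good}\}\Bigr). \]

\emph{Growth.} Let $T_i=R^{2i}\ell^2$. For $1\le i\le J$, the $i$-th \emph{trial} consists of the first $L$ cells of the interval $(t_I-T_i,t_I-T_{i-1}]$. For a cell $V$ of this trial, the interval $(V^+,t_I-T_{i-1}]$ has length between $T_i/4$ and $T_i$. Let $G_V$ be the event given by Proposition \ref{prop:growth} for this interval. Here $K\le R^{J+2}$. By the choice of $\delta$, the events $G_V$ of one trial hold simultaneously with probability at least $1-n^{-\gamma/2}$. Let
\[ F_i=\{\eta(t_I-T_{i-1})\ge\sqrt{T_i}/2\},\qquad\sigma_V=\Prob(F_i\mid A,\eta(V^+)). \]
On $G_V\cap\{\eta(V^+)\ge k_0\}$ we have $\sigma_V\ge n^{-C_1\gamma}$ for a constant $C_1$. We define
\begin{equation}
 \Gamma_V=\frac{\ind_{F_i}}{\max(\sigma_V,n^{-C_1\gamma})},\qquad\omega_I=\sum_V\nu_V\Gamma_V ,
\end{equation}
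where the sum is over the $JL$ cells of all the trials. Conditioning on $A$ and on $\eta$ up to time $V^+$, we see that
\begin{equation}\label{eq:sandwich}
 \E[\nu_V\ind_{G_V}\mid A]\le\E[\nu_V\Gamma_V\mid A]\le\E[\nu_V\mid A].
\end{equation}

\emph{The four properties.} Property (a) follows from \eqref{eq:incr}, because $\sqrt{T_i}=R\sqrt{T_{i-1}}\ge R\ell$.

For (b), we have $\Gamma_V\le n^{C_1\gamma}$, $JL\le JR^4$, and $\E[\nu_V^2\mid\HH_{k-1}]\le2+2p^{-2}\pi_{k-1}\ind\{V\text{ is good}\}$. The last expression is at most $Cn^{\varepsilon_0}/p$ if $k\ge3$, by \eqref{eq:good} with $j=k-1$. It is at most $CR^6$ if $k=2$.

For (d), the upper bound in \eqref{eq:sandwich} gives
\[ \E[\nu_V\Gamma_V\mid\HH_{j-1}]\le1+p^{-1}\pi_{j-1}\ind\{V\text{ is good}\}. \]
For $j\ge3$ we apply \eqref{eq:good}, noting that $\ell_{k-1}/\ell_{j-1}=\ell_k/\ell_j$. For $j=2$ we use that $\E[\pi_1^2\mid\HH_{k-1}]\le\pi_{k-1}\le n^{\varepsilon_0/2}p$ on a good cell, and that $p^{-1}\asymp R_2(\ell_k/\ell_2)^\alpha$. The sum over the cells costs a factor $(JL)^2\le 4J^2n^{2\varepsilon_0}$.

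For (c), call $V$ \emph{successful} if $\eta(V^+)\ge k_0$, or if $\eta(V^-)=0$ and $V$ is good. Given $\HH_{k-1}$, the input and the clocks before $V$, in $V$ and after $V$ are independent. Since $\pi_{k-1}\ge p/2$ on a good cell, \eqref{eq:sandwich} implies
\[ \E[\omega_I\mid\HH_{k-1}]\ge\tfrac12\,\Prob\bigl(\text{some $V$ is successful and $G_V$ holds}\bigm|\HH_{k-1}\bigr). \]
Suppose that a cell is not successful. By \eqref{eq:empty}, the queue is empty at the end of the next cell with conditional probability at least $c$. The cell after that one is good with probability $q$, independently of the past. So a given trial contains no successful cell with probability at most $(1-cq)^{L/2-1}$, which is negligible. The events $\bigcap_VG_V$ of different trials are independent, so all of them fail with probability at most $n^{-J\gamma/2}$. Property (c) now follows from Markov's inequality.
\end{proof}

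\subsection{Proof of Proposition \ref{prop:poincare}}

Put $a_k=\|u-\E[u\mid\HH_k]\|^2$, so that $a_1=0$. We claim that, for $k\ge2$,
\begin{equation}\label{eq:recursion}
 \frac{a_k}{\ell_k^\alpha}\le n^{C\gamma}\mathcal D+n^{5\varepsilon_0}\sum_{j=2}^{k-1}R_j\frac{a_j}{\ell_j^\alpha}.
\end{equation}
There are at most $C_0/\delta+2$ values of $k$, and the factor $R_2$ is incurred only once. So \eqref{eq:recursion} gives $a_k\le n^{C\gamma}\ell_k^\alpha\mathcal D$ for all $k$, with a larger $C$. For a general scale $\ell$, take the least $k\ge2$ with $\ell_k\ge\ell$. Then $\|u-\Pi_\ell u\|^2\le a_k$ and $\ell_k\le R^2\ell$. Since $\gamma$ is arbitrary, \eqref{eq:poincare} follows.

To prove \eqref{eq:recursion}, fix $k$, and let $\ell=\ell_k$ and $v=\E[u\mid\HH_{k-1}]$. Below, $I$ runs over the windows of scale $\ell$ that meet $\Lambda$.

\paragraph{Martingale differences.}
Let $\mathcal F_I$ be generated by $\G_\ell$ and by the part of $\HH_{k-1}$ that concerns times up to the right end of $I$. Let $\mathcal F_{I-}$ be defined in the same way with $t_I$ in place of the right end. Put $\Delta_I=\E[u\mid\mathcal F_I]-\E[u\mid\mathcal F_{I-}]$. Then
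\[ v-\Pi_\ell u=\sum_I\Delta_I,\qquad\Sigma^2:=\sum_I\|\Delta_I\|^2=a_k-a_{k-1}. \]
Let $\E_I$ denote the average over a uniform resampling of the points of $A$ in $I$, their number being fixed. Then $\E_I\Delta_I=0$, and $\Delta_I$ does not depend on the positions of the points within later windows.

Let $U_I(A)$ be the event that $|A(t_I,t]-(t-t_I)|\le R\ell/16$ for all $t\in I$, and define $U_I(D)$ likewise. Their complements are negligible. Set
\[ \tilde\Delta_I=\ind_{U_I(A)}\Bigl(\Delta_I-\frac{\E_I[\Delta_I\ind_{U_I(A)}]}{\E_I\ind_{U_I(A)}}\Bigr) \]
when $\E_I\ind_{U_I(A)}\ge1/2$, and $\tilde\Delta_I=0$ otherwise. Then $\E_I\tilde\Delta_I=0$. By H\"older's inequality, $\|\tilde\Delta_I-\Delta_I\|$ is at most a negligible multiple of $\|u\|_4$.

\paragraph{A variable orthogonal to the output.}
Given $A$ and the past up to $t_I$, the law of $D|_I$ has the density
\[ Z_I=\prod_{t\in D\cap I}g(\eta(t-))\,\exp\Bigl(-\int_I(g(\eta(t))-1)\,dt\Bigr) \]
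with respect to the Poisson law. Define
\begin{equation}
 \Phi_I=\tilde\Delta_I\,\omega_I\,\ind\{\eta(t_I)\ge R\ell/4\}\,\ind_{U_I(D)}\,Z_I^{-1},\qquad\Phi=\sum_I\Phi_I .
\end{equation}
On $U_I(A)\cap U_I(D)\cap\{\eta(t_I)\ge R\ell/4\}$ we have $\eta\ge R\ell/8$ throughout $I$, and in particular $Z_I>0$.

Condition on all of $D$, on $A$ and $\eta$ outside $I$, and on the number $A(I)$. The positions of the points of $A$ in $I$ then have a density proportional to $Z_I$ with respect to the uniform law. Since $\E_I\tilde\Delta_I=0$, the conditional mean of $\Phi_I$ is zero. The variables $\Phi_{I'}$ of the earlier windows $I'$ are determined by the conditioning. Hence the $\Phi_I$ are orthogonal and $\E[\Phi\mid D]=0$. It follows that
\begin{equation}\label{eq:dual}
 |\E[\Phi u]|\le\|\Phi\|\,\mathcal D^{1/2}.
\end{equation}

The variable $Z_I^{-1}$ equals the density corresponding to the rate $1/g$, multiplied by $\exp\int_I(g+1/g-2)\,dt$. When $\eta\ge R\ell/8$, this factor is at most $\exp(C/R^2)\le2$. So $\E\Phi_I^2\le2\E[\tilde\Delta_I^2\omega_I^2]$. As $\Delta_I$ is $\HH_{k-1}$-measurable, property (b) gives
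\begin{equation}\label{eq:Phi}
 \|\Phi\|^2\le n^{C\gamma}\ell^\alpha\Sigma^2+n^{-Q}\|u\|_4^2 .
\end{equation}
Next, integrating $\ind_{U_I(D)}Z_I^{-1}$ over $D|_I$ gives the Poisson probability of $U_I(D)$, which differs from $1$ by a negligible amount. Using also property (a), we find that $\E[\Phi\mid A]$ differs in $L^2$ from
\[ \Psi=\sum_I\Delta_I\,\E[\omega_I\mid A] \]
by a negligible multiple of $\|u\|_4$. Therefore \eqref{eq:dual} and \eqref{eq:Phi} give
\begin{equation}\label{eq:Psiu}
 |\E[\Psi u]|\le n^{C\gamma}\ell^{\alpha/2}\Sigma\,\mathcal D^{1/2}+C\mathcal D .
\end{equation}

\paragraph{The main term and the errors.}
The variable $\E[\omega_I\mid\HH_{k-1}]$ is $\mathcal F_{I-}$-measurable. By property (c), the Cauchy--Schwarz inequality and the choice of $J$,
\begin{equation}\label{eq:Psiv}
 \E[\Psi v]=\sum_I\E\bigl[\Delta_I^2\,\E[\omega_I\mid\HH_{k-1}]\bigr]\ge\tfrac14\Sigma^2-Cn^{-Q}\|u\|_4^2 .
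\end{equation}
Write $u-v=\sum_{j=2}^{k-1}(\E[u\mid\HH_{j-1}]-\E[u\mid\HH_j])$. The $j$-th term is $\HH_{j-1}$-measurable and has norm at most $a_j^{1/2}$. Moreover,
\[ \E[\Psi\mid\HH_{j-1}]=\sum_I\Delta_I\,\E[\omega_I\mid\HH_{j-1}]. \]
The terms of this sum are orthogonal, as one sees by applying $\E_I$ for the later of two windows. Property (d) now yields
\begin{equation}\label{eq:err}
 |\E[\Psi(u-v)]|\le n^{2\varepsilon_0}\Sigma\sum_{j=2}^{k-1}\bigl(R_j(\ell_k/\ell_j)^\alpha a_j\bigr)^{1/2}.
\end{equation}
Combining \eqref{eq:Psiu}, \eqref{eq:Psiv} and \eqref{eq:err}, we obtain a quadratic inequality for $\Sigma$. Solving it and using $a_k=a_{k-1}+\Sigma^2$ gives \eqref{eq:recursion}. \qed

\section{Asymptotics}\label{sec:asymp}

We first prove Theorem \ref{thm:main}. Let $H=\sqrt\Theta$, and let $n$ be the maximum of $N\Theta$ and a large constant. Put
\[ \xi_x=X_x-X_{x-1},\qquad w_x=\E[\xi_x\mid D_{x-1}]. \]
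When $\Pi_\ell$ acts on a function of $D_y$, it refers to the counts of $D_y$. Besides Proposition \ref{prop:poincare}, we need two properties of one step of the chain.
\begin{enumerate}[label=(\roman*)]
\item\label{it:one} $\E\xi_x^2\prec H^{-\alpha}$.
\item\label{it:two} $\|\Pi_\ell w_x\|^2\prec\ell^{-\alpha}H^{-\alpha}$ for every scale $\ell\le H$.
\end{enumerate}
In their proofs we write $A=D_{x-1}$ and use the chaos decomposition of $L^2(A)$ \cite[Chapter 18]{LP}. Let $P_{\ge2}$ be the projection on the chaoses of order at least $2$. On each chaos, $\Pi_\ell$ acts by averaging the kernel over the windows in every variable, as one checks on exponential functionals. Thus $\Pi_\ell$ commutes with $P_{\ge2}$. On functions supported in an interval of length $d$, the averaging in one variable has norm at most $(d/\ell^2)^{1/2}$. Consequently, if $f$ depends on $A$ only in such an interval, then
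\begin{equation}\label{eq:contract}
 \|\Pi_\ell P_{\ge2}f\|\le d\,\ell^{-2}\|f\| .
\end{equation}

\begin{proof}[Proof of property \ref{it:one}]
The variable $w_x$ has mean zero. By Proposition \ref{prop:linear}, its first chaos has the kernel
\[ K(s)=\int\varphi_x(s+u)a(u)\,du-\varphi_{x-1}(s). \]
If $b\le3$, then $\varphi_{x-1}=\varphi_x$ and $\|K\|\le C\int\min(1,u/\Theta)a(u)\,du$. If $b>3$, then $\varphi_{x-1}(s)=\varphi_x(s+\chi_x)$, and $\chi_x$ is the mean of $a$. Taylor's formula then gives
\[ \|K\|\le C\int\min(u/\Theta,u^2/\Theta^2)a(u)\,du+C\Theta^{-2}. \]
In both cases the tail bound for $a$ yields
\begin{equation}\label{eq:K}
 \|K\|\prec\Theta^{-\alpha/2}=H^{-\alpha}.
\end{equation}
Since $X_x$ and $X_{x-1}$ have the same variance, $\E\xi_x^2=-2\int\varphi_{x-1}K\prec H^{-\alpha}$.
\end{proof}

\begin{proof}[Proof of property \ref{it:two}]
By \eqref{eq:K}, the first chaos contributes $\prec H^{-2\alpha}\le\ell^{-\alpha}H^{-\alpha}$. Let $\psi=\varphi_x'$. Then $\int\psi=0$, $|\psi|\le C\Theta^{-3/2}$, and the support of $\psi$ has length at most $C\Theta$. Integration by parts gives
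\[ \xi_x=\int\psi(t)\eta(t)\,dt+\int(\varphi_x-\varphi_{x-1})(dA-dt). \]
The second integral lies in the first chaos, so it is enough to estimate $\Pi_\ell P_{\ge2}$ applied to $\E[\int\psi\eta\,dt\mid A]$.

Let $\Theta_*\in[\Theta,4\Theta)$ be a power of $4$. For $\theta=1,4,\dots,\Theta_*$, let $\eta^\theta(t)$ be the size at time $t$ of a queue with input $A$ that is started empty at $t-\theta$. Put $\eta^{1/4}=0$ and
\[ f_\theta(t)=\E[\eta^\theta(t)-\eta^{\theta/4}(t)\mid A]. \]
This variable depends only on $A|_{[t-\theta,t]}$. For $\theta\ge4$, couple the two queues so that they coincide once both are empty at a time in $[t-\theta/4,t]$. Their difference vanishes outside $B(t,\theta/4)$. By \eqref{eq:incr} it is $\prec\sqrt\theta$ outside a negligible event. So Proposition \ref{prop:two} gives, for every scale $\ell'$,
\begin{equation}\label{eq:ftheta}
 \|\Pi_{\ell'}f_\theta(t)\|^2\prec\min(\ell',\sqrt\theta)^{-\alpha}\,\theta^{1-\alpha/2}.
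\end{equation}
For $\theta=1$ this is trivial.

The centred variables $\Pi_\ell P_{\ge2}f_\theta(t)$ are independent at distances larger than $C\max(\theta,\ell^2)$. Hence
\begin{equation}\label{eq:range}
 \Bigl\|\int\psi(t)\,\Pi_\ell P_{\ge2}f_\theta(t)\,dt\Bigr\|^2\le C\max(\theta,\ell^2)\,\Theta^{-2}\sup_t\|\Pi_\ell P_{\ge2}f_\theta(t)\|^2 .
\end{equation}
If $\theta\ge\ell^2$, then by \eqref{eq:ftheta} the right side is
\[ \prec\theta^{2-\alpha/2}\Theta^{-2}\ell^{-\alpha}\le C\ell^{-\alpha}H^{-\alpha}. \]
If $\theta<\ell^2$, we write $\Pi_\ell=\Pi_\ell\Pi_{\sqrt\theta}$. The variable $\Pi_{\sqrt\theta}f_\theta(t)$ depends on $A$ in an interval of length at most $2\theta$. By \eqref{eq:contract} and \eqref{eq:ftheta}, the right side of \eqref{eq:range} is
\[ \prec\ell^2\,\Theta^{-2}\,\frac{\theta^2}{\ell^4}\,\theta^{1-\alpha}=\frac{\theta^{3-\alpha}}{\ell^2H^4}\le\frac{\ell^{4-2\alpha}}{H^4}\le\ell^{-\alpha}H^{-\alpha}. \]
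This is where $\alpha\le3$ is used. There are $O(\log n)$ values of $\theta$.

It remains to treat $\eta-\eta^{\Theta_*}$. Fix $t_0$ in the support of $\psi$, and let
\[ \zeta=\eta(t_0)\ind\{\eta(t_0)>2n^\varepsilon H\}. \]
Since $\int\psi=0$, we may subtract $\zeta$ from $\eta(t)$. For $t$ in the support of $\psi$, couple $\eta$ with the queue started empty at $t-\Theta_*$ as above. Outside a negligible event, \eqref{eq:incr} gives
\[ |\eta(t)-\zeta-\eta^{\Theta_*}(t)|\le4n^\varepsilon H\,\ind_{B(t,\Theta_*)}. \]
Indeed, if $\zeta\ne0$, then $\eta$ does not vanish in $[t-\Theta_*,t]$ and stays within $n^\varepsilon H$ of $\zeta$. If $\zeta=0$, then $\eta(t)\le3n^\varepsilon H$, and the two queues agree outside $B(t,\Theta_*)$. The moments of the left side are bounded by powers of $n$, so the negligible event can be ignored. Since $\int|\psi|\le C/H$, Proposition \ref{prop:two} bounds the squared norm of this last contribution by $n^{3\varepsilon}\ell^{-\alpha}H^{-\alpha}$.
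\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $H_*\in(H/2,H]$ be a scale. Let $\Lambda$ be an interval of length at most $n^2$ that is a union of windows of scale $H_*$ and contains the supports of $\varphi_0,\dots,\varphi_N$. We work with the Markov chain $D_x^\Lambda=D_x|_\Lambda$ of (B2). For a function $u$ of $D^\Lambda_x$, put
\[ \mathcal E_x(u)=\E\Var(u\mid D^\Lambda_{x-1})\ge\E\Var(u\mid D_{x-1}). \]
Proposition \ref{prop:poincare}, applied to the output of site $x$, gives
\begin{equation}\label{eq:P}
 \|u-\Pi_\ell u\|^2\prec\ell^\alpha\bigl(\mathcal E_x(u)+n^{-Q}\|u\|_4^2\bigr)
\end{equation}
for any fixed $Q$. All the variables to which we apply \eqref{eq:P} have $L^4$ norms at most $CN$. We take $Q$ large and omit the last term.

\emph{The upper bound.} We may assume $N\le H^\alpha$, since otherwise the bound is trivial. Replace $w_x$ by $\E[\xi_x\mid D^\Lambda_{x-1}]$. By Jensen's inequality, property \ref{it:two} still holds. The variables $\xi_x-w_x$ are martingale differences, so their sum has second moment $\prec NH^{-\alpha}$ by property \ref{it:one}. By property \ref{it:two},
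\[ \Bigl\|\sum_{x=1}^N\Pi_{H_*}w_x\Bigr\|^2\prec N^2H^{-2\alpha}\le NH^{-\alpha}. \]
Let $W_x=w_{x+1}-\Pi_{H_*}w_{x+1}$, which is a function of $D_x^\Lambda$. We have $\|W_0\|^2\prec H^{-\alpha}$, so it remains to estimate $S=\sum_{x=1}^{N-1}W_x$. Decompose
\[ W_x=(w_{x+1}-\Pi_1w_{x+1})+\sum_{2\le\ell\le H_*}(\Pi_{\ell/2}w_{x+1}-\Pi_\ell w_{x+1}), \]
where the sum is over scales. The term of scale $\ell$ is orthogonal to the $\G_\ell$-measurable variables, and its squared norm is $\prec\ell^{-\alpha}H^{-\alpha}$. By \eqref{eq:P},
\begin{equation}\label{eq:Hminus}
 |\E[W_xu]|\prec H^{-\alpha/2}\,\mathcal E_x(u)^{1/2}.
\end{equation}
Take $u_x=\E[\sum_{y=x}^{N-1}W_y\mid D_x^\Lambda]$. The increments of the martingale $\E[S\mid D_0^\Lambda,\dots,D_x^\Lambda]$ are $u_x-\E[u_x\mid D^\Lambda_{x-1}]$. Therefore $\sum_x\mathcal E_x(u_x)\le\E S^2$. By \eqref{eq:Hminus},
\[ \E S^2\le2\sum_x\E[W_xu_x]\prec H^{-\alpha/2}N^{1/2}(\E S^2)^{1/2}. \]
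Hence $\E S^2\prec NH^{-\alpha}$, which proves the upper bound in \eqref{eq:main}.

\emph{The lower bound.} Now let $u_x=\E[X_N\mid D_x^\Lambda]$. Then
\begin{equation}\label{eq:energy}
 \sum_{x=1}^N\mathcal E_x(u_x)=\E\Var(X_N\mid D_0^\Lambda)\le\E(X_N-X_0)^2\le C .
\end{equation}
For each $x$, choose a scale $\ell\asymp H$ and an origin of the windows so that the support of $\varphi_x$ lies in one window and fills at most a quarter of it. This is allowed, since \eqref{eq:P} holds for every origin. Then $\|\Pi_\ell X_x\|\le\|\varphi\|_2/2$, and so $\|X_x-\Pi_\ell X_x\|\ge\frac{\sqrt3}{2}\|\varphi\|_2$.

If $N-x\le H^\alpha n^{-\varepsilon}$, the upper bound, applied to the sites $x+1,\dots,N$, gives
\[ \|u_x-X_x\|\le\|X_N-X_x\|\le\|\varphi\|_2/4 . \]
Hence $\|u_x-\Pi_\ell u_x\|\ge\|\varphi\|_2/2$, and \eqref{eq:P} gives $\mathcal E_x(u_x)\ge cn^{-\varepsilon}H^{-\alpha}$. There are at least $\min(N,H^\alpha n^{-\varepsilon})$ such sites $x\ge1$. The lower bound follows from \eqref{eq:energy}.

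Finally, if $\int\varphi=0$, then $\Pi_\ell X_x=0$. So
\[ \Cov(X_x,X_N)^2=\E[X_x(u_x-\Pi_\ell u_x)]^2\prec H^\alpha\mathcal E_x(u_x). \]
Summing over $x$ and using \eqref{eq:energy} proves \eqref{eq:decor}.
\end{proof}

For the remaining proofs, fix a smooth compactly supported probability density $\kappa$ and write $\kappa_\theta=\theta^{-1}\kappa(\cdot/\theta)$. Let $\varphi_*$ be the compactly supported primitive of $\kappa-\kappa_2$.

\begin{proof}[Proof of Theorem \ref{thm:height}]
The process $Y(t)=D_N(t,t+s_N]-M_N(t)$ is stationary and square integrable. It satisfies $Y(0)=h(N,s_N)$ and $dY(t)=dD_N(s_N+t)-dD_0(t)$. Therefore, for every constant $a$,
\begin{equation}\label{eq:XY}
 X_N-X_0=-\Theta^{-3/2}\int\varphi'(t/\Theta)\,(Y(t)-a)\,dt .
\end{equation}
Let $Y_\Theta=\int\kappa_\Theta Y\,dt$. Then $\|Y(0)-Y_1\|\le C$. Also $Y_\Theta\to\E Y(0)$ in $L^2$ as $\Theta\to\infty$, because the chain on the first $N$ sites is ergodic. By \eqref{eq:XY} with $\varphi=\varphi_*$, we have $Y_\Theta-Y_{2\Theta}=-\sqrt\Theta\,(X_N-X_0)$. Theorem \ref{thm:main} gives
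\[ \|Y(0)-\E Y(0)\|\le C+C\sum_{\Theta=1,2,4,\dots}(N\Theta)^\varepsilon\min\{\Theta,N\Theta^{1-\alpha/2}\}^{1/2}. \]
Since $\alpha>2$, the series converges for small $\varepsilon$. It is dominated by the terms with $\Theta\asymp N^{2/\alpha}$, and is at most $CN^{1/\alpha+2\varepsilon}$.

For the lower bound take $\Theta=N^{2/\alpha}$. The second moment of $X_N-X_0$ is at least $cN^{-\varepsilon}$ by Theorem \ref{thm:main}, and its fourth moment is bounded. By H\"older's inequality, $\E|X_N-X_0|\ge cN^{-2\varepsilon}$. On the other hand, \eqref{eq:XY} and stationarity give $\E|X_N-X_0|\le C\Theta^{-1/2}\E|Y(0)-a|$. This proves \eqref{eq:height}.

The difference $h(N,t_N)-h(N,s_N)$ is, up to sign, a Poisson variable with mean $|t_N-s_N|$. By \eqref{eq:height}, its fluctuations dominate those of $h(N,s_N)$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:particle}]
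We may assume that $\varepsilon$ is small. Note that $m=\lfloor\E h(N,s_N)\rfloor$. For $k<N$, \eqref{eq:tag} shows that $|h(N\pm k,s_N)-h(N,s_N)|$ is a sum of $k$ independent occupation numbers. By Chebyshev's inequality it lies between $ck$ and $Ck$ with probability $1-O(1/k)$. The first claim follows from \eqref{eq:tag} and \eqref{eq:height}, with $k=\lfloor N^{1/\alpha+\varepsilon}\rfloor$.

By \eqref{eq:height} and the Paley--Zygmund inequality, $|h(N,s_N)-m|\ge N^{1/\alpha-\varepsilon/2}$ with probability at least $N^{-\varepsilon/2}$ for large $N$. Taking $k=\lceil N^{1/\alpha-\varepsilon}\rceil$ gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mass}]
Here $s_N=0$ and $dM_N=dD_0-dD_N$. With $\varphi=\ind_{(0,1]}*\kappa$ and $\Theta=t$,
\begin{equation}\label{eq:top}
 \sqrt t\,(X_0-X_N)=\int\kappa_t(s)\bigl(M_N(s+t)-M_N(s)\bigr)\,ds .
\end{equation}
The lower bound follows from Jensen's inequality, stationarity and Theorem \ref{thm:main}.

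For the upper bound, let $\theta$ run over the numbers $2^{-j}t\ge1$ with $j\ge1$, and let $\theta_0\in[1,2)$ be of the form $2^{-j}t$. Write
\[ \ind_{(0,t]}=\ind_{(0,t]}*\kappa_t+\sum_\theta\ind_{(0,t]}*(\kappa_\theta-\kappa_{2\theta})+\bigl(\ind_{(0,t]}-\ind_{(0,t]}*\kappa_{\theta_0}\bigr), \]
and integrate against $dD_0-dD_N$. The first term gives \eqref{eq:top}. The last has bounded $L^2(\realR)$ norm and contributes $O(1)$. Each term of the sum is a difference of two translates of $\varphi_*(\cdot/\theta)$. By Theorem \ref{thm:main}, its contribution has second moment at most $C(Nt)^\varepsilon\min\{\theta,N\theta^{1-\alpha/2}\}$. Since $\alpha\le2$, this minimum is nondecreasing in $\theta$. There are $O(1+\log t)$ terms, and $1-\alpha/2=(3-b)/2$, so the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGL} I.~Armend\'ariz, S.~Grosskinsky and M.~Loulakis. Zero-range condensation at criticality. \emph{Stochastic Process. Appl.} 123 (2013), 3466--3496.

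\bibitem{AIM} S.~Aspandiiarov, R.~Iasnogorodski and M.~Menshikov. Passage-time moments for nonnegative stochastic processes and an application to reflected random walks in a quadrant. \emph{Ann. Probab.} 24 (1996), 932--960.

\bibitem{BKS} M.~Bal\'azs, J.~Komj\'athy and T.~Sepp\"al\"ainen. Microscopic concavity and fluctuation bounds in a class of deposition processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 48 (2012), 151--187.

\bibitem{Barraquand} G.~Barraquand. A phase transition for $q$-TASEP with a few slower particles. \emph{Stochastic Process. Appl.} 125 (2015), 2674--2699.

\bibitem{BCL} J.~Beltr\'an, K.~Choi and C.~Landim. Dimension-decaying diffusion processes as the scaling limit of condensing zero-range processes. arXiv:2601.02935.

\bibitem{Evans} M.~R. Evans. Phase transitions in one-dimensional nonequilibrium systems. \emph{Braz. J. Phys.} 30 (2000), 42--57.

\bibitem{FV} P.~L. Ferrari and B.~Vet\H{o}. Tracy--Widom asymptotics for $q$-TASEP. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51 (2015), 1465--1485.

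\bibitem{Godreche} C.~Godr\`eche. Dynamics of condensation in zero-range processes. \emph{J. Phys. A} 36 (2003), 6313--6328.

\bibitem{GJ} P.~Gon\c{c}alves and M.~Jara. Nonlinear fluctuations of weakly asymmetric interacting particle systems. \emph{Arch. Ration. Mech. Anal.} 212 (2014), 597--644.

\bibitem{GSS} S.~Grosskinsky, G.~M. Sch\"utz and H.~Spohn. Condensation in the zero range process: stationary and dynamical properties. \emph{J. Stat. Phys.} 113 (2003), 389--410.

\bibitem{GBM} S.~Gupta, M.~Barma and S.~N. Majumdar. Finite-size effects on the dynamics of the zero-range process. \emph{Phys. Rev. E} 76 (2007), 060101.

\bibitem{Kelly} F.~P. Kelly. \emph{Reversibility and Stochastic Networks}. Wiley, 1979.

\bibitem{KV} C.~Kipnis and S.~R.~S. Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.} 104 (1986), 1--19.

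\bibitem{Landim} C.~Landim. Metastability for a non-reversible dynamics: the evolution of the condensate in totally asymmetric zero range processes. \emph{Comm. Math. Phys.} 330 (2014), 1--32.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{LW} E.~Lee and D.~Wang. Distributions of a particle's position and their asymptotics in the $q$-deformed totally asymmetric zero range process with site dependent jumping rates. \emph{Stochastic Process. Appl.} 129 (2019), 1795--1828.

\bibitem{MP} T.~Mountford and B.~Prabhakar. On the weak convergence of departures from an infinite series of $\cdot/M/1$ queues. \emph{Ann. Appl. Probab.} 5 (1995), 121--127.

\bibitem{PJ} Priyanka and K.~Jain. Critical dynamics of the jamming transition in one-dimensional nonequilibrium lattice-gas models. \emph{Phys. Rev. E} 93 (2016), 042104. arXiv:1512.01929.

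\bibitem{Spitzer} F.~Spitzer. Interaction of Markov processes. \emph{Adv. Math.} 5 (1970), 246--290.

\bibitem{TW} C.~A. Tracy and H.~Widom. Asymptotics in ASEP with step initial condition. \emph{Comm. Math. Phys.} 290 (2009), 129--154.

\end{thebibliography}

\end{document}
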